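\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,float}

\title{Arithmetical completeness for arbitrary extensions of the pure logic of necessitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cl}{Claim}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\PR}{\mathrm{Pr}_T}
\newcommand{\PL}{\mathsf{PL}}
\newcommand{\MF}{\mathsf{MF}}
\newcommand{\Cn}{\mathrm{Cn}}
\newcommand{\Proof}{\mathrm{Proof}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\gn}[1]{\ulcorner#1\urcorner}
\newcommand{\num}{\overline}
\newcommand{\NA}{\mathbf{NA}}
\newcommand{\ENA}{\mathbf{ENA}}
\newcommand{\ECNA}{\mathbf{ECNA}}
\newcommand{\ENPA}{\mathbf{ENPA}}
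\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}

\begin{document}
\maketitle

\begin{abstract}
For every primitive recursively axiomatized consistent extension $T$ of $\PA$ and every $k\geq1$, we characterize the provability logics of the $\Sigma_k$ provability predicates of $T$. Exactly three classes of logics occur. A consistent recursively enumerable extension of the pure logic of necessitation $\mathbf N$ is a provability logic of $T\neq\PA$ if and only if adding modalized fixed points to it is conservative. For $\PA$, the rule $\Box A/A$ must be added along with the fixed points. This answers a problem of Kurahashi. As applications, we extend Kogure's classification of the logics $\NA_{m,n}$ to predicates of every complexity and to the base logics $\mathbf{EN}$ and $\mathbf{ECN}$. In particular, $\mathbf{EN4}$ and $\mathbf{ENP4}$ are provability logics, and $\mathbf{ECN4}$ is not.
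\end{abstract}

\section{Introduction}\label{sec1}

Fix a primitive recursively axiomatized consistent extension $T$ of Peano arithmetic $\PA$ in the language of arithmetic. A \textit{provability predicate} of $T$ is a formula $\PR(x)$ such that $T\vdash\varphi$ is equivalent to $\PA\vdash\PR(\gn\varphi)$ for all formulas $\varphi$. Its \textit{provability logic} $\PL(\PR)$ consists of the modal formulas all of whose arithmetical instances are $T$-provable, where $\Box$ is read as $\PR$. By Solovay's theorem \cite{Sol}, the usual predicate of a $\Sigma_1$-sound theory has the logic $\mathbf{GL}$. Other predicates have other logics, and Kurahashi asked which ones occur.

\begin{prob}[{\cite[Problem 2.2]{Kur23}}]\label{prob}
Determine the modal logics of the form $\PL(\PR)$.
\end{prob}

So far the problem has been approached one logic, or one family, at a time. The least provability logic is the logic $\mathbf N$ of Fitting, Marek and Truszczy\'nski \cite{FMT}, whose only modal principle is necessitation \cite{Kur23}. Further examples are $\mathbf K$, $\mathbf{KD}$ and $\mathbf{N4}$ \cite{Kur20,Kur23}, several monotonic logics \cite{KK22}, $\mathbf{EN}$ and $\mathbf{ECN}$ \cite{Kog25}, logics with consistency principles \cite{KK25}, and $\mathbf{CN}$ with some of its extensions \cite{KK26}. In each case, countermodels for the logic are embedded into arithmetic.

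Our starting point is Kogure's theorem \cite{Kog24} on the logics $\NA_{m,n}=\mathbf N+(\Box^nA\to\Box^mA)$ of Kurahashi and Sato \cite{KS}. It determines when $\NA_{m,n}$ is the logic of a $\Sigma_1$ provability predicate. Three questions were left open there and in its sequel.
\begin{enumerate}
\item[(Q1)] If $T$ is $\Sigma_1$-sound and $m\geq1$, is $\NA_{m,0}$ the logic of a $\Sigma_2$ provability predicate of $T$ \cite[Problem 3.6]{Kog24}?
\item[(Q2)] Do $\mathbf{EN}$ and $\mathbf{ECN}$ remain arithmetically complete when $\Box^nA\to\Box^mA$ is added \cite[Section 6]{Kog24}?
\item[(Q3)] Are $\mathbf{EN4}$, $\mathbf{ENP4}$ and $\mathbf{ECN4}$ provability logics \cite[Problem 5.1]{Kog25}?
\end{enumerate}

In this paper we solve Problem \ref{prob} and deduce the answers to these questions.
\begin{itemize}
\item For all $T$ and $k\geq1$, we characterize the logics of $\Sigma_k$ provability predicates of $T$ by a condition that does not mention arithmetic (Theorem \ref{main}). The class obtained depends only on whether $T$ is $\Sigma_k$-conservative over $\PA$ and, if it is, on whether $k=1$.
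\item For recursively enumerable (r.e.) logics we obtain a criterion that can be checked: modalized fixed points must be conservative (Theorem \ref{crit}). For $\Sigma_1$ predicates of $\Sigma_1$-sound theories, this criterion is proved under an additional disjunction property.
\item The criterion yields Table \ref{tab} (Theorem \ref{appl}). Its first row for $k=1$ is Kogure's theorem. In particular, the answer to (Q1) is negative for $T=\PA$ and positive for $T=\PA+\mathrm{Con}_{\PA}$.
\end{itemize}

\begin{table}[H]
\centering
\caption{Does some $\Sigma_k$ provability predicate of $T$ realize the calculus?}\label{tab}
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $n>m\geq1$ & $m>n\geq1$ & $m>n=0$ & $n>m=0$\\ \hline
$\NA_{m,n}$ & Yes & Yes &
\begin{tabular}{c}Yes iff $T$ is not\\ $\Sigma_k$-conservative\\ over $\PA$\end{tabular} & No\\ \hline
$\ENA_{m,n}$ & Yes & Yes & No & No\\ \hline
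$\ECNA_{m,n}$ & Yes & No & No & No\\ \hline
\end{tabular}
\end{table}

Our proof uses no completeness theorem for the logics. We first make the sentences $\PR(\gn\varphi)$ satisfy exactly a prescribed propositional theory. This is a variant of the flexible formulas of Mostowski \cite{Mos} and Kripke \cite{Kri}, with a stopping device like that of \cite{Kur20}. We then match all other sentences with modal formulas by the back-and-forth method of Pour-El and Kripke \cite{PK}. Shavrukov \cite{Sha97} used that method to construct isomorphisms between algebras of standard provability predicates. Here the predicate is built at the same time as the matching. The role of the disjunction property for $\Sigma_1$-sound theories is known from \cite{Sha93}, and the addition of fixed points to modal logics from \cite{Smo}.

Section \ref{sec2} contains the definitions and Section \ref{sec3} the statements. Sections \ref{sec4}, \ref{sec5} and \ref{sec6} prove the three theorems in turn. Section \ref{sec7} contains concluding remarks.

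\section{Preliminaries and Background}\label{sec2}

\subsection{Arithmetic}
We use the recursion theorem with parameters, $\Sigma_1$-completeness, and the effective and simultaneous forms of the diagonal lemma (see \cite{HP,Lin}). We also use partial truth definitions: from $N$ one can compute a formula $\Tr_N(x)$ such that $\PA\vdash\Tr_N(\gn\delta)\lr\delta$ for all sentences $\delta$ of quantifier depth at most $N$. Both quantifiers are primitive. Proper subformulas have smaller G\"odel numbers, and the G\"odel number of $\varphi(\num n)$ exceeds $n$ whenever $x$ occurs free in $\varphi(x)$.

The theory $T$ is \textit{$\Sigma_k$-conservative} over $\PA$ if $\PA$ proves every $\Sigma_k$ theorem of $T$. For $k=1$ this is equivalent to $\Sigma_1$-soundness. We write $T=\PA$ if the two theories have the same theorems.

\subsection{Modal theories and calculi}
The set $\MF$ of modal formulas is built from variables $p_0,p_1,\ldots$ by $\bot,\neg,\wedge,\vee,\to,\Box$. A formula $\Box A$ is called \textit{boxed}. A \textit{valuation} assigns truth values to the variables and to the boxed formulas independently. Tautological consequence (t.c.) refers to these valuations, and $\Cn(X)$ is the set of t.c.'s of $X$.

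A \textit{modal theory} is a set $\Gamma\subseteq\MF$ closed under t.c.\ and under necessitation $A/\Box A$. It need not be closed under substitution. It is \textit{consistent} if $\bot\notin\Gamma$. It has the \textit{disjunction property} (DP) if, for $l\geq1$,
\[
\Box B_1\vee\dots\vee\Box B_l\in\Gamma\ \Longrightarrow\ B_j\in\Gamma\text{ for some }j.
\]
The case $l=1$ is closure under the rule $\mathrm{Den}$: $\Box p/p$.

A rule $A_1,\dots,A_l/B$ is \textit{valid in $\Gamma$} if $\Gamma$ is closed under all its substitution instances. Axioms are rules with $l=0$. The \textit{logic} $L(\Gamma)$ is the set of axioms valid in $\Gamma$.

An \textit{interpretation} based on $\PR(x)$ is a map $f$ from $\MF$ to sentences that sends $\bot$ to $0=1$, commutes with the connectives, and sends $\Box A$ to $\PR(\gn{f(A)})$. The rule above is \textit{valid for $\PR$} if, for every $f$, we have $T\vdash f(B)$ whenever $T$ proves all the $f(A_i)$. Thus $\PL(\PR)$ is the set of axioms valid for $\PR$.

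A \textit{calculus} is an r.e.\ set $R$ of rules. Let $R[X]$ be the least modal theory that includes $X$ and in which all rules of $R$ are valid, and put $L_R=R[\emptyset]$. For a substitution $\sigma$, the set $\{A\mid\sigma(A)\in R[Y]\}$ is a modal theory in which the rules of $R$ are valid. Hence
\begin{equation}\label{subst}
\sigma(X)\subseteq R[Y]\ \Longrightarrow\ \sigma(R[X])\subseteq R[Y].
\end{equation}
In particular, $L_R$ is closed under substitution.

We say that $\PR(x)$ \textit{realizes} $R$ if all rules of $R$ are valid for $\PR$ and $\PL(\PR)=L_R$. It does so \textit{uniformly} if, in addition, $L_R=\{A\mid T\vdash f(A)\}$ for a single recursive interpretation $f$. When $R$ consists of axioms, realizing $R$ just means $\PL(\PR)=L_R$.

We consider the rule $\mathrm{RE}$: $p\lr q/\Box p\lr\Box q$ and the axioms
\[
\Acc_{m,n}:\ \Box^np\to\Box^mp,\qquad \mathrm C:\ \Box p\wedge\Box q\to\Box(p\wedge q),\qquad \mathrm P:\ \neg\Box\bot.
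\]
The calculus $\NA_{m,n}$ consists of $\Acc_{m,n}$. Adding RE gives $\ENA_{m,n}$. Adding C or P to the latter gives $\ECNA_{m,n}$ or $\ENPA_{m,n}$, respectively. For $(m,n)=(2,1)$, the logics of the last three calculi are $\mathbf{EN4}$, $\mathbf{ECN4}$ and $\mathbf{ENP4}$. Erasing all boxes turns every theorem of these calculi into a tautology, so their logics are consistent.

\subsection{Fixed points and definitions by cases}
A \textit{fixed-point system} is a finite set
\[
E=\{c_1\lr Z_1,\dots,c_l\lr Z_l\},
\]
where the \textit{unknowns} $c_i$ are distinct variables that occur in $Z_1,\dots,Z_l$ only within the scope of $\Box$. A formula containing no unknown is \textit{pure}. Every assignment of truth values to the boxed formulas and the other variables extends to a valuation satisfying $E$.

A \textit{case list} is a finite or infinite sequence $(D_0,\eps_0),(D_1,\eps_1),\ldots$, where the $D_i$ are formulas and $\eps_i\in\{\top,\bot\}$. Put $M_i=D_i\wedge\bigwedge_{j<i}\neg D_j$. The \textit{clauses} of the list for a formula $X$ are
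\[
M_i\to(X\lr\eps_i).
\]
They say that the first true $D_i$ determines the truth value of $X$. The clauses with $i\leq s$ are jointly tautologically equivalent to
\begin{equation}\label{cases}
N_s\to(X\lr V_s),\quad\text{where }N_s=\bigvee_{i\leq s}D_i\ \text{ and }\ V_s=\bigvee_{i\leq s,\ \eps_i=\top}M_i.
\end{equation}
We use the same terminology for propositional formulas and for arithmetical sentences.

Let $\vec B$ be a finite sequence of modal formulas, and let $e\in\omega$. The case list $\Lambda(\vec B,e)$ consists of those pairs $(D,\eps)$ printed by the $e$-th program, in order, for which $D$ is a Boolean combination of members of $\vec B$ and boxed formulas.

\begin{defn}
A modal theory $\Gamma$ is \textit{effectively diagonal} if it is consistent and r.e., and there is a total recursive function $(\vec B,e)\mapsto X$ such that $\Gamma$ contains all clauses of $\Lambda(\vec B,e)$ for $X$.
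\end{defn}

By the recursion theorem, the list may mention $\Box X$. So this is an effective strengthening of the existence of modalized fixed points.

\section{Main results}\label{sec3}

Let $k\geq1$. The pair $(T,k)$ has one of the following three types. In each case we specify which modal theories \textit{suit} it.
\begin{description}
\item[Type I.] $T$ is not $\Sigma_k$-conservative over $\PA$. Every modal theory suits $(T,k)$.
\item[Type II.] $k\geq2$ and $T$ is $\Sigma_k$-conservative over $\PA$. The theories closed under Den suit $(T,k)$.
\item[Type III.] $k=1$ and $T$ is $\Sigma_1$-sound. The theories with DP suit $(T,k)$.
\end{description}

\begin{thm}\label{main}
For every $L\subseteq\MF$, the following are equivalent:
\begin{enumerate}
\item $L=\PL(\PR)$ for some $\Sigma_k$ provability predicate $\PR(x)$ of $T$.
\item $L=L(\Gamma)$ for some effectively diagonal modal theory $\Gamma$ that suits $(T,k)$.
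\end{enumerate}
In both directions, $\PR$ and $\Gamma$ can be chosen to have the same valid rules.
\end{thm}

\begin{thm}\label{crit}
Let $R$ be a calculus with $L_R$ consistent. Put $R^*=R$ in type I, and $R^*=R\cup\{\mathrm{Den}\}$ in types II and III. In type III, assume that $R^*[E]$ has DP for every fixed-point system $E$. Then the following are equivalent:
\begin{enumerate}
\item Some $\Sigma_k$ provability predicate of $T$ realizes $R$.
\item Some $\Sigma_k$ provability predicate of $T$ realizes $R$ uniformly.
\item For every fixed-point system $E$, all pure formulas in $R^*[E]$ belong to $L_R$.
\end{enumerate}
The implication $1\Rightarrow3$ does not need the assumption about DP.
\end{thm}

For predicates of unrestricted complexity, we obtain the following answer to Problem \ref{prob}.

\begin{cor}\label{answer}
Let $L$ be a consistent r.e.\ modal theory closed under substitution, regarded as a calculus of axioms.
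\begin{enumerate}
\item If $T\neq\PA$, then $L$ is the logic of some provability predicate of $T$ if and only if, for every fixed-point system $E$, all pure formulas in $L[E]$ belong to $L$.
\item For $T=\PA$, the same holds with $(L\cup\{\mathrm{Den}\})[E]$ in place of $L[E]$. The predicate can then be taken to be $\Sigma_2$.
\end{enumerate}
\end{cor}

Indeed, if $T\neq\PA$, then $(T,k)$ has type I for large $k$, whereas $(\PA,2)$ has type II. This gives sufficiency. The proof of $1\Rightarrow3$ in Theorem \ref{crit} gives necessity for predicates of any complexity.

\begin{thm}\label{appl}
Table \ref{tab} is correct for all $T$ and $k\geq1$, and every positive entry holds uniformly. Moreover:
\begin{enumerate}
\item For $m>n\geq1$, some $\Sigma_1$ provability predicate of $T$ realizes $\ENPA_{m,n}$ uniformly.
\item No provability predicate of $T$ has the logic $\mathbf{ECN4}$, whether or not RE is valid for it.
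\end{enumerate}
\end{thm}

Let $\mathcal P_{\rm I}$, $\mathcal P_{\rm II}$ and $\mathcal P_{\rm III}$ be the classes of logics that Theorem \ref{main} assigns to the three types. The next statement shows that they are distinct, and that Theorem \ref{main} covers logics beyond the reach of Theorem \ref{crit}.

\begin{cor}\label{three}
We have $\mathcal P_{\rm III}\subsetneq\mathcal P_{\rm II}\subsetneq\mathcal P_{\rm I}$. The class $\mathcal P_{\rm III}$ contains a $\Pi_2$-complete logic.
\end{cor}

\section{Proof of Theorem \ref{main}}\label{sec4}

\subsection{From predicates to modal theories}

\begin{lem}\label{arithcases}
From $N$ and a program one can compute a sentence $\alpha$ with the following property. If the program prints a case list $(\delta_i,\eps_i)$ of sentences of quantifier depth at most $N$, then $\PA$ proves all clauses of this list for $\alpha$.
\end{lem}
\begin{proof}
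Let $\alpha$ say that for some $i$ the program prints an $i$-th entry $(\delta_i,\eps_i)$, that $\eps_i$ is $\top$, that $\Tr_N$ holds of $\delta_i$, and that $\Tr_N$ fails of $\delta_j$ for all $j<i$. For each actual entry, $\PA$ verifies the list up to that entry. Under the assumption $\delta_i\wedge\bigwedge_{j<i}\neg\delta_j$, it therefore proves that $i$ is the only possible witness for $\alpha$, and that $i$ is a witness exactly when $\eps_i$ is $\top$.
\end{proof}

We prove $1\Rightarrow2$. Let $\varphi_0,\varphi_1,\ldots$ be a primitive recursive enumeration of all sentences without repetition. Given $\PR(x)$, let $f_0$ be the interpretation with $f_0(p_i)=\varphi_i$, and put
\[
\Gamma=\{A\mid T\vdash f_0(A)\}.
\]
This is a consistent r.e.\ modal theory. The interpretations are exactly the maps $f_0\circ\sigma$ with $\sigma$ a substitution. So $\Gamma$ and $\PR$ have the same valid rules.

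Given $\vec B$ and $e$, let $N$ bound the quantifier depths of $\PR(x)$ and of the sentences $f_0(\vec B)$. Apply Lemma \ref{arithcases} to the $f_0$-image of $\Lambda(\vec B,e)$. If the resulting sentence is $\varphi_i$, take $X=p_i$. This shows that $\Gamma$ is effectively diagonal.

Suppose that $\PR(x)$ is $\Sigma_k$. In type II, $T\vdash\PR(\gn\varphi)$ implies $\PA\vdash\PR(\gn\varphi)$, and hence $T\vdash\varphi$. In type III, a $T$-provable disjunction of sentences $\PR(\gn{\psi_j})$ has a true disjunct. That disjunct is $\PA$-provable, so $T\vdash\psi_j$ for some $j$. Thus $\Gamma$ suits $(T,k)$.

\subsection{Prescribing a propositional theory}

Let $q_0,q_1,\ldots$ be new propositional variables. We identify a valuation of them with the set of indices it makes true. For a propositional formula $F$ and an arithmetical formula $\rho(x)$, let $F(\rho)$ be the result of substituting $\rho(\num i)$ for each $q_i$.

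\begin{lem}\label{flex}
Fix one of the following cases:
\begin{enumerate}
\item[(a)] $\rho$ is to be $\Sigma_2$, and there is no extra hypothesis;
\item[(b)] $\rho$ is to be $\Sigma_1$, and $T$ is not $\Sigma_1$-sound;
\item[(c)] $\rho$ is to be $\Sigma_1$, and the valuation $\{i\mid q_i\in U\}$ satisfies $U$.
\end{enumerate}
From any index of an r.e.\ set $U$ of propositional formulas one can compute a formula $\rho(x)$ of the stated complexity. If $U$ is consistent and closed under t.c., and the hypothesis of the case holds, then:
\begin{enumerate}
\item $T\vdash F(\rho)$ if and only if $F\in U$;
\item $q_i\in U$ implies $\PA\vdash\rho(\num i)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U_s$ be the set of formulas with code below $s$ that are enumerated into $U$ within $s$ steps. Put $K_s=\{i\mid q_i\in U_s\}$. In case (b), fix a $\Delta_0$ formula $\delta(y)$ such that $\exists y\,\delta(y)$ is false and $T$-provable.

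We define $\rho$ by the diagonal lemma. Call a stage $s$ \textit{terminal} if at least one of the following holds:
\begin{enumerate}
\item[(T1)] for some $F$ with code at most $s$, the sentence $F(\rho)$ has a $T$-proof with code at most $s$, and $U_s\cup\{\neg F\}$ is satisfiable;
\item[(T2)] $U_{s+1}$ is unsatisfiable;
\item[(T3)] we are in case (b) and $\delta(s)$ holds.
\end{enumerate}
This condition is primitive recursive. If there is a least terminal stage $s^*$, then $U_{s^*}$ is satisfiable, since either $s^*=0$ or (T2) fails at $s^*-1$. Let $v^*$ be the finite valuation with least code that satisfies $U_{s^*}$ and, if (T1) holds at $s^*$, also falsifies some $F$ as in (T1).

Let $\ell(s)$ be the largest $r\leq s$ such that $K_s$ satisfies $U_r$. Call $s$ a \textit{record} if $\ell(s)\geq\ell(t)$ for all $t\leq s$. When $U_t$ is satisfiable, let $w_t$ be the lexicographically least valuation satisfying it. We choose $\rho$ so that $\PA$ proves
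\[
\rho(x)\ \lr\ (s^*\text{ exists and }x\in v^*)\ \vee\ \lambda(x),
\]
where $\lambda(x)$ says, in the respective cases:
\begin{enumerate}
\item[(a)] no stage is terminal, and $x\in w_t$ for all sufficiently large $t$;
\item[(b)] $x\in K_s$ for some $s$ such that no stage below $s$ is terminal;
\item[(c)] $x\in K_s$ for some record $s$ such that no stage below $s$ is terminal.
\end{enumerate}
Then $\rho$ has the required complexity. Since $K_s\subseteq v^*$ for $s\leq s^*$, we have
\begin{equation}\label{stop}
\PA\vdash s^*\text{ exists}\to\forall x\,(\rho(x)\lr x\in v^*).
\end{equation}

Now assume the hypotheses on $U$. We first show that in the standard model no stage is terminal. Conditions (T2) and (T3) never hold there. If (T1) held at the least terminal stage, then by (\ref{stop}) and $\Sigma_1$-completeness, $\PA$ would refute a $T$-provable sentence $F(\rho)$. This contradicts the consistency of $T$.

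Suppose $T\vdash F(\rho)$. Since (T1) fails at all large stages $s$, the formula $F$ is a t.c.\ of some $U_s$. Hence $F\in U$.

Conversely, suppose $F\in U_r$. The theory $\PA$ verifies that no stage up to $r$ is terminal. By (\ref{stop}), it proves that if $s^*$ exists, then $F(\rho)$ holds. We distinguish the three cases.

\paragraph{Case (a).} Argue in $\PA$, assuming that no stage is terminal. All $w_t$ exist, and they are lexicographically nondecreasing in $t$. So they are eventually constant on an initial segment containing the indices of the variables of $F$. On these indices, $\rho$ agrees with some $w_t$ with $t\geq r$. Hence $F(\rho)$ holds. We have shown $\PA\vdash F(\rho)$, which gives both clauses.

\paragraph{Case (b).} By (T3), $T$ proves that $s^*$ exists, so $T\vdash F(\rho)$. If $q_i\in U$, then $\lambda(\num i)$ is a true $\Sigma_1$ sentence, so $\PA\vdash\rho(\num i)$.

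\paragraph{Case (c).} Since $\bigcup_sK_s$ satisfies $U$, we have $\ell(s)\to\infty$ in the standard model. Fix a record $r'$ with $\ell(r')\geq r$. Argue in $\PA$, assuming that no stage is terminal. The sets $K_s$ increase, so on the finitely many indices relevant to $F$, the formula $\rho$ agrees with $K_s$ for some record $s\geq r'$. Since $\ell(s)\geq\ell(r')\geq r$, the set $K_s$ satisfies $F$. Again $\PA\vdash F(\rho)$.
\end{proof}

\subsection{From modal theories to predicates}

\begin{thm}\label{real}
Let $\Gamma$ be an effectively diagonal modal theory that suits $(T,k)$. Then there are a $\Sigma_k$ provability predicate $\PR(x)$ of $T$ and a recursive map $h$ from the sentences onto $\MF$ such that:
\begin{enumerate}
\item $h(0=1)=\bot$, the map $h$ commutes with the connectives, and $h(\PR(\gn\varphi))=\Box h(\varphi)$;
\item $T\vdash\varphi$ if and only if $h(\varphi)\in\Gamma$.
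\end{enumerate}
\end{thm}

This yields $2\Rightarrow1$ in Theorem \ref{main}. By clause 1 and surjectivity, the maps $h\circ f$, for interpretations $f$, are exactly the substitutions. By clause 2, $\PR$ and $\Gamma$ then have the same valid rules.

\begin{proof}
Type I requires some preparation. Fix a $\Sigma_k$ sentence $\theta$ that is provable in $T$ but not in $\PA$, and let $S=\PA+\neg\theta$. Following Shepherdson \cite{She}, take a $\Sigma_1$ formula $\nu(x)$ such that
\[
\PA\vdash\nu(x)\lr\exists y\,\bigl(\Proof_T(x,y)\wedge\forall z\leq y\,\neg\Proof_S(\gn{\nu(\dot x)},z)\bigr).
\]
If $z$ were an $S$-proof of $\nu(\gn\varphi)$ with no $T$-proof of $\varphi$ below $z$, then $\PA$ would refute $\nu(\gn\varphi)$. This is impossible because $S$ is consistent. It follows that
\begin{equation}\label{nu}
T\vdash\varphi\ \Rightarrow\ \PA\vdash\nu(\gn\varphi),\qquad S\vdash\nu(\gn\varphi)\ \Rightarrow\ T\vdash\varphi.
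\end{equation}

Let $h_e$ be the $e$-th partial recursive function from sentences to $\MF$. We perform the construction effectively in $e$, and choose $e$ afterwards.

\medskip
\noindent\textbf{The predicate.}
Let $U$ be the set of propositional formulas $F$ for which the result of substituting $\Box h_e(\varphi_i)$ for each $q_i$ is defined and belongs to $\Gamma$. Obtain $\rho$ from Lemma \ref{flex}. We use case (c) in type III, case (b) in type I with $k=1$, and case (a) otherwise.

Let $\iota$ be a primitive recursive function sending the code of a formula to the index $i$ of its universal closure $\varphi_i$. Let $\PR(x)$ be a $\Sigma_k$ formula that is $\PA$-equivalent to
\[
\rho(\iota(x))\wedge(\theta\vee\nu(x))\quad\text{in type I},\qquad \rho(\iota(x))\quad\text{in types II and III}.
\]
We arrange that it begins with $\exists$ and contains $x$ free. In every type,
\begin{equation}\label{prrho}
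T\vdash\PR(\gn{\varphi_i})\lr\rho(\num i).
\end{equation}

Call a sentence an \textit{atom} if it is not $0=1$, not a Boolean compound, and not of the form $\PR(\gn{\varphi_i})$. Being an atom is decidable, and every sentence beginning with $\forall$ is an atom.

\medskip
\noindent\textbf{The matching.}
We compute distinct atoms $\alpha_0,\alpha_1,\ldots$ and modal formulas $A_0,A_1,\ldots$. An \textit{$r$-form} is a propositional formula in the variables $q_i$ and further variables $z_0,\dots,z_{r-1}$. A form $G$ has two translations:
\begin{align*}
G^T&:\quad z_j\mapsto\alpha_j,\quad q_i\mapsto\PR(\gn{\varphi_i}),\\
G^\Gamma&:\quad z_j\mapsto A_j,\quad q_i\mapsto\Box h_e(\varphi_i).
\end{align*}
We say that the \textit{$T$-side proves} $G$ if $T\vdash G^T$, and that the \textit{$\Gamma$-side proves} $G$ if $G^\Gamma\in\Gamma$.

At step $r$, one side is \textit{given} and the other is \textit{constructed}. If $r$ is even, the $T$-side is given: $\alpha_r$ is the first atom not yet used. If $r=2j+1$, the $\Gamma$-side is given: $A_r=p_j$.

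A program enumerates a case list $(F_i,\eps_i)$ of $r$-forms. For all $r$-forms $F$ and all $\eps\in\{\top,\bot\}$, it searches on both sides for proofs of $F\to(z_r\lr\eps)$.
\begin{itemize}
\item When it finds one on the given side, it appends $(F,\eps)$.
\item When it finds one on the constructed side, it appends $(F,\bar\eps)$, where $\bar\eps$ is the opposite truth value.
\end{itemize}
If $r$ is even, let $A_r$ be the formula that effective diagonality assigns to $(A_0,\dots,A_{r-1})$ and a program printing the list $(F_i^\Gamma,\eps_i)$. If $r$ is odd, apply Lemma \ref{arithcases} to the list $(F_i^T,\eps_i)$, with $N$ bounding the quantifier depths of $\PR(x),\alpha_0,\dots,\alpha_{r-1}$. Obtain $\alpha_r$ by prefixing vacuous universal quantifiers to the resulting sentence until it is an unused atom.

The program refers to the object being constructed. That object is a total recursive function of an index of the program, so the recursion theorem allows this reference. Step $r$ only computes with indices. It therefore terminates whether or not $h_e$ is total.

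Every atom is $\alpha_r$ for exactly one $r$. Define $H(e,\varphi)$ by recursion on the G\"odel number of $\varphi$, using the equations of clause 1 together with $H(e,\alpha_r)=A_r$. The function $H$ is total recursive. By the recursion theorem, fix $e$ with $h_e=H(e,\cdot)$, and write $h=h_e$. Then $h$ is total and satisfies clause 1. Its range contains every variable, so $h$ is onto.

\begin{cl}\label{bf}
For each $r$, the two sides prove the same $r$-forms.
\end{cl}
\begin{proof}
Let $r=0$. Since $h$ is total, $U$ is consistent and closed under t.c. In type III we must also check the hypothesis of case (c). Suppose that $\bigwedge_{i\in I}q_i\to\bigvee_{j\in J}q_j$ is in $U$, and that $q_i\in U$ for all $i\in I$. Then $J\neq\emptyset$ by consistency. By DP and necessitation, $q_j\in U$ for some $j\in J$. Passing to conjunctive normal forms, we see that $\{i\mid q_i\in U\}$ satisfies $U$. The claim for $r=0$ now follows from Lemma \ref{flex} and (\ref{prrho}).

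Assume the claim for $r$, and consider the list $(F_i,\eps_i)$ of step $r$. We show that both sides prove each clause
\[
M_i\to(z_r\lr\eps_i).
\]
The constructed side does so by construction. If the $i$-th entry came from a proof on the given side, then the given side proves the clause, because $M_i$ implies $F_i$. Otherwise the constructed side proves $F_i\to(z_r\lr\bar\eps_i)$ as well as the clause, and hence proves $\neg M_i$. This is an $r$-form. So the given side also proves $\neg M_i$, and with it the clause.

Now suppose that one side proves $F\to(z_r\lr\eps)$, where $F$ is an $r$-form. Then $F$ is $F_i$ for some $i$. By (\ref{cases}), both sides prove $F\to(z_r\lr V_i)$. The first side thus proves the $r$-form $F\to(V_i\lr\eps)$, and hence so does the other. Therefore both sides prove $F\to(z_r\lr\eps)$.

Finally, any $(r+1)$-form $G(z_r)$ is tautologically equivalent to
\[
\bigl(\neg G(\bot)\to(z_r\lr\top)\bigr)\wedge\bigl(\neg G(\top)\to(z_r\lr\bot)\bigr).
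\]
So the claim holds for $r+1$.
\end{proof}

Every sentence $\varphi$ is $G^T$ for some form $G$ with $G^\Gamma=h(\varphi)$. Thus Claim \ref{bf} gives clause 2.

\begin{cl}
$\PR(x)$ is a provability predicate of $T$.
\end{cl}
\begin{proof}
Let $\varphi$ be a formula with universal closure $\varphi_i$. If $T\vdash\varphi$, then $h(\varphi_i)\in\Gamma$, so $\Box h(\varphi_i)\in\Gamma$ and $q_i\in U$. By Lemma \ref{flex}, $\PA\vdash\rho(\num i)$. Together with (\ref{nu}) in type I, this gives $\PA\vdash\PR(\gn\varphi)$.

Conversely, suppose $\PA\vdash\PR(\gn\varphi)$. In type I we get $S\vdash\nu(\gn\varphi)$, so $T\vdash\varphi$ by (\ref{nu}). In types II and III we get $T\vdash\rho(\num i)$, so $\Box h(\varphi_i)\in\Gamma$. Since $\Gamma$ is closed under Den, $h(\varphi_i)\in\Gamma$, and so $T\vdash\varphi$.
\end{proof}
This completes the proofs of Theorems \ref{real} and \ref{main}.
\end{proof}

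\section{Proof of Theorem \ref{crit}}\label{sec5}

The implication $2\Rightarrow1$ is trivial.

\paragraph{$1\Rightarrow3$.}
Let $\PR(x)$ realize $R$. If $\PA$ proves every $T$-provable sentence of the form $\PR(\gn\varphi)$, then Den is valid for $\PR$. Hence all rules of $R^*$ are valid for $\PR$.

Let $A\in R^*[E]$ be pure, and let $f$ be any interpretation. The unknowns occur in the $Z_i$ only under boxes. By the simultaneous diagonal lemma, we can therefore change $f$ on the unknowns so that the resulting interpretation $f'$ makes $E$ provable in $T$. The set $\{B\mid T\vdash f'(B)\}$ is a modal theory that includes $E$ and in which the rules of $R^*$ are valid. So it contains $A$. Since $f'(A)=f(A)$ and $f$ was arbitrary, $A\in\PL(\PR)=L_R$.

\paragraph{$3\Rightarrow2$.}
To each pair $(\vec B,e)$ assign, injectively and recursively, a variable $X(\vec B,e)$ whose index is odd and exceeds the indices of all variables in $\vec B$. Let $\Delta$ be the set of all clauses of $\Lambda(\vec B,e)$ for $X(\vec B,e)$, for all pairs $(\vec B,e)$. Put $\Gamma=R^*[\Delta]$.

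\begin{cl}\label{finite}
Let $\Delta_0\subseteq\Delta$ be finite, and let $W$ be a finite set of variables. Then there are a fixed-point system $E$, whose unknowns have odd indices, and a substitution $\sigma$ fixing $W$ pointwise, such that $\Delta_0\subseteq\Cn(E)$ and $\sigma(E)\subseteq\Cn(\Delta)$.
\end{cl}
\begin{proof}
Let $c_1,\dots,c_l$ be the variables $X(\vec B,e)$ whose clauses occur in $\Delta_0$, in increasing order of index. For each $c_i$, take an initial segment of its list that covers these clauses. Let $N^i$ and $V^i$ be the formulas in (\ref{cases}) for that segment. Choose distinct variables $y_1,\dots,y_l$ that are not in $W$, are not among the $c_i$, and occur in no $N^i$. Consider the equivalences
\[
Q_i:\quad c_i\lr V^i\vee(\neg N^i\wedge y_i).
\]
By (\ref{cases}), they tautologically imply $\Delta_0$.

If $c_j$ occurs outside all boxes on the right of $Q_i$, then $j<i$. For $i=1,\dots,l$ in turn, replace each such occurrence by the already modified right-hand side of $Q_j$. This produces a fixed-point system $E$ tautologically equivalent to $\{Q_1,\dots,Q_l\}$.

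Let $\sigma$ send $y_i$ to $c_i$ and fix all other variables. Then $\sigma(Q_i)$ is a t.c.\ of $N^i\to(c_i\lr V^i)$, and hence of $\Delta$. So $\sigma(E)\subseteq\Cn(\Delta)$.
\end{proof}

Let $A^\sharp$ be the result of replacing each $p_j$ in $A$ by $p_{2j}$. If $A^\sharp\in\Gamma$, then $A^\sharp\in R^*[\Delta_0]$ for some finite $\Delta_0\subseteq\Delta$. So $A^\sharp\in R^*[E]$ for a system $E$ as in Claim \ref{finite}. Since $A^\sharp$ is pure, condition 3 gives $A^\sharp\in L_R$. As $L_R\subseteq\Gamma$ and $L_R$ is closed under substitution, we obtain
\begin{equation}\label{sharp}
A^\sharp\in\Gamma\iff A\in L_R.
\end{equation}
Consequently $\Gamma$ is consistent and $L(\Gamma)=L_R$. By the choice of $\Delta$, the theory $\Gamma$ is effectively diagonal.

In types I and II it clearly suits $(T,k)$. In type III, suppose $\Box B_1\vee\dots\vee\Box B_l\in R^*[\Delta_0]$ with $\Delta_0\subseteq\Delta$ finite. Apply Claim \ref{finite} with $W$ the set of variables of this disjunction. The disjunction lies in $R^*[E]$, so by assumption $B_j\in R^*[E]$ for some $j$. By (\ref{subst}), $B_j=\sigma(B_j)\in\Gamma$. Thus $\Gamma$ has DP.

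Take $\PR(x)$ and $h$ from Theorem \ref{real}. Then $\PR(x)$ realizes $R$. Let $f(p_j)$ be the first sentence whose image under $h$ is $p_{2j}$. Then $f$ is recursive and $h(f(A))=A^\sharp$. By (\ref{sharp}), $T\vdash f(A)$ if and only if $A\in L_R$. \qed

\section{Proof of Theorem \ref{appl}}\label{sec6}

Throughout this section, $E=\{c_i\lr Z_i\mid 1\leq i\leq l\}$ is a fixed-point system and $m\neq n$. We say that $R[E]$ is \textit{conservative} if its pure members belong to $L_R$.

\subsection{The disjunction property}
Let $m,n\geq1$. A \textit{Horn clause for $\Gamma$} is an instance of $\Acc_{m,n}$, C or P, a formula $\Box A$ with $A\in\Gamma$, or a formula $\Box A\to\Box B$ with $A\lr B\in\Gamma$.

\begin{lem}\label{horn}\leavevmode
\begin{enumerate}
\item Let $m>n\geq1$. Suppose that a consistent modal theory $\Gamma$ equals $\Cn(E\cup H)$, where $H$ is a set of Horn clauses for $\Gamma$. Then $\Gamma$ has DP.
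\item Let $m,n\geq1$, and let $R$ be one of $\NA_{m,n}$, $\ENA_{m,n}$, $\ECNA_{m,n}$ and $\ENPA_{m,n}$. If $R[E]$ is consistent, then it has DP.
\end{enumerate}
\end{lem}
\begin{proof}
For a set $H$ of Horn clauses, let $M(H)$ be generated as follows. It contains the boxed members of $H$. It contains the consequent of an implication in $H$ whenever it contains all conjuncts of the antecedent.

Suppose that $E\cup H$ is consistent. The assignment that makes exactly the boxed formulas in $M(H)$ true satisfies $H$, and it extends to a valuation satisfying $E$. Hence every disjunction of boxed formulas in $\Cn(E\cup H)$ has a disjunct in $M(H)$.

1. It suffices to show that $\Box A\in M(H)$ implies $A\in\Gamma$. We use induction on the generation of $M(H)$. For $\Acc_{m,n}$, we pass from $\Box^{n-1}A\in\Gamma$ to $\Box^{m-1}A\in\Gamma$ by necessitation. The other cases follow by closure under t.c.

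2. If $m>n$, clause 1 applies. Suppose $n>m$. Let $H_0$ be the set of instances of the axioms of $R$, and put $\Theta_r=\Cn(E\cup H_r)$. Obtain $H_{r+1}$ from $H_r$ by adding $\Box A$ for all $A\in\Theta_r$ and, if $R$ contains RE, $\Box A\to\Box B$ for all $A\lr B\in\Theta_r$. Then $R[E]=\bigcup_r\Theta_r$ and $M(H_0)=\emptyset$.

It suffices to show that $\Box A\in M(H_{r+1})$ implies $A\in\Theta_r$. We use induction on $r$, with an inner induction on the generation of $M(H_{r+1})$. The outer hypothesis implies that $\Theta_r$ is closed under Den. In the case of $\Acc_{m,n}$, the inner hypothesis gives $\Box^{n-1}A\in\Theta_r$, and $n-m$ applications of Den give $\Box^{m-1}A\in\Theta_r$. The other cases again follow by closure under t.c.
\end{proof}

\subsection{The positive cases}

\begin{prop}\label{consN}
If $m\geq1$ and $n\geq0$, then $\NA_{m,n}[E]$ is conservative.
\end{prop}
\begin{proof}
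Let $L$ be the logic of $\NA_{m,n}$. Define a translation $t$ that commutes with the connectives and fixes all variables other than the unknowns. Put $t(\Box A)=\Box A$ if $A$ is pure, and $t(\Box A)=\top$ otherwise. Put $t(c_i)=t(Z_i)$. This is well defined because the unknowns occur in $Z_i$ only under boxes.

The translation fixes pure formulas. The set $\{A\mid t(A)\in L\}$ is a modal theory that includes $E$. It contains $\Box^nA\to\Box^mA$ for pure $A$. It does so for all other $A$ as well, since then $t(\Box^mA)=\top$. Hence it includes $\NA_{m,n}[E]$.
\end{proof}

In the presence of RE, a formula containing unknowns may become equivalent to a pure one, and the translation must respect this. We therefore define it in stages.

\begin{prop}\label{consE}
The theory $R[E]$ is conservative in each of the following cases:
\begin{itemize}
\item $m>n\geq1$, and $R$ is $\ENA_{m,n}$ or $\ENPA_{m,n}$;
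\item $n>m\geq1$, and $R$ is $\ENA_{m,n}$ or $\ECNA_{m,n}$.
\end{itemize}
\end{prop}
\begin{proof}
Write $L=L_R$, and write $A\equiv B$ for $A\lr B\in L$. Put $\eps=\top$ if $m>n$, and $\eps=\bot$ if $n>m$.

Let $\Gamma_0$ be the set of t.c.'s of the pure members of $L$. The \textit{generators} of $\Gamma_{s+1}$ are the members of $E$, the formula $\Box\top$, all instances of the axioms of $R$, and all formulas $\Box A\to\Box B$ with $A\lr B\in\Gamma_s$. Let $\Gamma_{s+1}$ be their closure under t.c.\ and, if $m>n$, also under necessitation.

A pure member of $L$ has a derivation consisting of pure formulas, as we see by substituting $\bot$ for the unknowns. Each application of RE or necessitation in such a derivation has its premise in $\Gamma_0$, and hence its conclusion in $\Gamma_1$. So $\Gamma_0\subseteq\Gamma_1$, and by induction the sequence increases. Its union is closed under RE and necessitation, and therefore includes $R[E]$.

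Call $A$ \textit{$s$-reducible} if $A\lr A^\circ\in\Gamma_s$ for some pure $A^\circ$. We prove the following by induction on $s$; statement (a) gives the proposition.
\begin{enumerate}
\item[(a)] Every pure member of $\Gamma_s$ belongs to $L$. In particular, $A^\circ$ is unique up to $\equiv$.
\item[(b)] If $\Box A$ is $s$-reducible, then so is $A$, and $(\Box A)^\circ\equiv\Box(A^\circ)$.
\end{enumerate}
For $s=0$, statement (a) is clear. If $A$ is not pure, the value of $\Box A$ in a valuation can be changed without affecting any pure formula. So $\Box A$ is $0$-reducible only when $A$ is pure, and (b) follows.

Assume (a) and (b) for $s$. Define $t$ as in Proposition \ref{consN}, except that now
\[
t(\Box A)=\begin{cases}\Box(A^\circ)&\text{if $A$ is $s$-reducible},\\ \eps&\text{otherwise}.\end{cases}
\]
Since $L$ is closed under RE, we have $t(A)\equiv A$ for pure $A$. The set $\Theta=\{A\mid t(A)\in L\}$ is closed under t.c.

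\begin{cl}\label{incl}
$\Gamma_{s+1}\subseteq\Theta$.
\end{cl}
\begin{proof}
We first check the generators. The set $\Theta$ includes $E$ and all pure members of $L$, among them $\Box\top$ and, if present, P.
\begin{itemize}
\item Suppose $A\lr B\in\Gamma_s$. Either neither formula is $s$-reducible, or both are and $A^\circ\equiv B^\circ$. In both cases $\Box A\to\Box B\in\Theta$.
\item Consider $\Box A\wedge\Box B\to\Box(A\wedge B)$, which occurs only when $\eps=\bot$. If $A$ and $B$ are $s$-reducible, its translation is equivalent to an instance of C. Otherwise the translated antecedent is contradictory.
\item Consider $\Box^nA\to\Box^mA$, and let $d=\max(m,n)$. If $\Box^{d-1}A$ is not $s$-reducible, then $t(\Box^dA)=\eps$, and the translation is a tautology by the choice of $\eps$. Otherwise, by (b), $\Box^iA$ is $s$-reducible with $(\Box^iA)^\circ\equiv\Box^i(A^\circ)$ for all $i<d$. As $m,n\geq1$, the translation is then equivalent to $\Box^n(A^\circ)\to\Box^m(A^\circ)$.
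\end{itemize}
This proves the claim if $n>m$.

Suppose $m>n$. We first note that $\Gamma_s\subseteq\Theta$. This is clear for $s=0$. For $s>0$, the generators of $\Gamma_s$ are among those just checked, and $A\in\Gamma_s$ gives $t(\Box A)\equiv\Box\top$.

It remains to show that $\Theta$ is closed under necessitation. Let $A\in\Theta$. If $A$ is not $s$-reducible, then $t(\Box A)=\top$. If it is, then $A\lr A^\circ\in\Gamma_s\subseteq\Theta$. Hence $A^\circ\equiv t(A)\in L$, and $t(\Box A)=\Box(A^\circ)\in L$.
\end{proof}

Claim \ref{incl} gives (a) for $s+1$. For (b), suppose $\Box A\lr B\in\Gamma_{s+1}$ with $B$ pure. Then $B\equiv t(\Box A)$. If $A$ is $s$-reducible, we are done. Otherwise $B\equiv\eps$, and we distinguish two cases.

\paragraph{Case 1: $n>m$.} Take a valuation that satisfies $E$ and makes every boxed formula true. It satisfies both $L$ and $\Gamma_{s+1}$. It makes $\Box A$ true and $B$ false, a contradiction.

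\paragraph{Case 2: $m>n$.} Here $B$ is a pure member of $L$, so $B\in\Gamma_{s+1}$ and $\Box A\in\Gamma_{s+1}$. The theory $\Gamma_{s+1}$ is consistent by (a), so Lemma \ref{horn}.1 gives $A\in\Gamma_{s+1}$. Thus $A$ is $(s+1)$-reducible with $A^\circ=\top$, and $B\equiv\Box\top$.
\end{proof}

Let $m,n\geq1$, and let $R$ be any calculus covered by Propositions \ref{consN} and \ref{consE}. Then $R[E]$ is conservative and hence consistent. By Lemma \ref{horn} it has DP, so $R^*[E]=R[E]$. Theorem \ref{crit} now gives, in all three types, the positive entries in the first two columns of Table \ref{tab} and clause 1 of Theorem \ref{appl}. In type I, Proposition \ref{consN} and Theorem \ref{crit} also give the positive entry for $\NA_{m,0}$.

\subsection{The negative cases}
In each case we exhibit a system $E$ that violates condition 3 of Theorem \ref{crit}. That a formula is not in $L_R$ is checked by erasing its boxes.

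\paragraph{$n>m=0$.}
This is Montague's argument, as in \cite[Proposition 3.4]{Kog24}. From $c\lr\neg\Box^nc$ and $\Box^nc\to c$ we obtain $\neg\Box^nc$ and $c$. Necessitation then gives a contradiction.

\paragraph{$\NA_{m,0}$ in types II and III.}
From $c\lr\neg\Box^mc$ and $c\to\Box^mc$ we obtain $\Box^mc$ and $\neg c$. Den then gives a contradiction.

\paragraph{$\ENA_{m,0}$ and $\ECNA_{m,0}$.}
From $c\lr(p\vee\neg\Box^mc)$ and $c\to\Box^mc$ we obtain $\Box^mc$, and hence $c\lr p$. By RE we obtain $\Box^mp$, which is not in $L_R$.

\paragraph{$\ECNA_{m,n}$ with $m>n\geq1$.}
The argument is a formalized counterpart of Kurahashi's second incompleteness theorem for these conditions \cite{Kur25}. Put $S_0=\top$ and $S_{j+1}=\Box S_j\wedge\neg\Box\bot$. If $\neg(A\wedge B\wedge S_j)$ is derivable, then C and RE give $\Box A\wedge\Box B\wedge\Box S_j\to\Box\bot$. So $\neg(\Box A\wedge\Box B\wedge S_{j+1})$ is derivable.

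Let $d\geq n$ be a multiple of $m-n$, and take
\[
E=\{c\lr(S_d\wedge\neg\Box^dc)\}.
\]
Starting from $\neg(c\wedge\Box^dc\wedge S_0)$, we obtain $\neg(\Box^dc\wedge\Box^{2d}c\wedge S_d)$ in $d$ steps. Iterating $\Acc_{m,n}$ gives $\Box^dc\to\Box^{2d}c$. Therefore $\neg(\Box^dc\wedge S_d)$ is derivable, and hence so is $c\lr S_d$. By RE we obtain $\neg(\Box^dS_d\wedge S_d)$, which is not in $L_R$.

\paragraph{$\mathbf{ECN4}$ without RE.}
Let $R$ have the theorems of $\mathbf{ECN4}$ as axioms, and no other rules. A predicate with the logic $\mathbf{ECN4}$ realizes $R$. Note that $\Box A\lr\Box B$ is an axiom of $R$ whenever $A\lr B$ is a tautology.

Let $Y$ be $c\wedge\neg\Box\bot$, let $Q$ be $c\lr\neg\Box Y$, and take $E=\{Q\}$. From $\Box Q$, $\Box Y\to\Box\Box Y$ and C we obtain $\Box Y\to\Box(Y\wedge\Box Y\wedge Q)$. The last conjunction is tautologically false, so $\Box Y\to\Box\bot$ is derivable. With $Q$ this gives $\neg\Box\bot\to c$. By necessitation and C,
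\[
\Box\neg\Box\bot\to\Box\bigl(\neg\Box\bot\wedge(\neg\Box\bot\to c)\bigr).
\]
The consequent is equivalent to $\Box Y$ by an axiom of $R$. Hence $\Box\neg\Box\bot\to\Box\bot$ belongs to $R[E]$. It does not belong to $\mathbf{ECN4}$.

This completes the proof of Theorem \ref{appl}. \qed

\subsection{Proof of Corollary \ref{three}}
The inclusions are immediate from Theorem \ref{main}. By Table \ref{tab}, the logic of $\NA_{1,0}$ lies in $\mathcal P_{\rm I}\setminus\mathcal P_{\rm II}$.

Let $R=\{\Box p\vee\Box\neg p\}$. The translation of Proposition \ref{consN} shows that $R[E]$ is conservative. If $A\notin R[E]$, then a valuation that satisfies $E$ and makes all boxed formulas except $\Box A$ true satisfies $R[E]$. So $R[E]$ is closed under Den, and $L_R\in\mathcal P_{\rm II}$ by Theorem \ref{crit}. A $\Sigma_1$ provability predicate of $\PA$ with this logic would make $\PA$ complete. Hence $L_R\notin\mathcal P_{\rm III}$.

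Finally, let $B_0,B_1,\ldots$ enumerate $\MF$ recursively without repetition. Let $W_j$ be the $j$-th r.e.\ set, and let $\bot_j$ be $\bot$ preceded by $2j$ negations. Let $\Gamma$ be the least modal theory that includes the set $\Delta$ of Section \ref{sec5} and the formulas
\[
\Box(\bot_j\wedge B_i)\to\Box\bot\qquad(i<|W_j|).
\]
Every assignment to the boxed formulas extends to a valuation satisfying $\Delta$, by recursion on the indices of the variables. Making all boxed formulas true shows that $\Gamma$ is consistent, and so effectively diagonal. Making $\Box A$ true exactly when $A\in\Gamma$ also yields a valuation satisfying $\Gamma$. Hence $\Gamma$ has DP.

If $i\geq|W_j|$, we may in addition make $\Box(\bot_j\wedge B_i)$ true. The resulting valuation satisfies $\Gamma$ and falsifies $\Box(\bot_j\wedge B_i)\to\Box\bot$. Therefore $\Box(\bot_j\wedge p)\to\Box\bot$ belongs to $L(\Gamma)$ if and only if $W_j$ is infinite. Since $L(\Gamma)$ is a $\Pi_2$ set, it is $\Pi_2$-complete. \qed

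\section{Discussion}\label{sec7}

The familiar obstructions to arithmetical completeness, such as the theorems of L\"ob and Montague, are derivations from a fixed point. Corollary \ref{answer} shows that for r.e.\ logics there are no other obstructions, apart from the rule Den when $T=\PA$. Theorem \ref{crit} also shows that an r.e.\ logic of a provability predicate is always the logic of some provability predicate with a uniform recursive interpretation.

For predicates and sentences, validity of RE and of $\Acc_{m,n}$ are the conditions $\mathbf E$ and $\mathbf{D3}^n_m$ of \cite{Kur25}. By Theorem \ref{appl}, for distinct $m,n\geq1$ the logic of $\ENA_{m,n}$ is the intersection of the logics of all $\Sigma_1$ provability predicates satisfying these two conditions. When C is added, the corresponding statement holds for $n>m$ and fails for $m>n$.

One limitation remains. In type III, Theorem \ref{main} is an exact characterization, but the fixed-point criterion of Theorem \ref{crit} assumes DP. The logic $\mathbf N+(\Box p\vee\Box\neg p)$ shows that this assumption cannot simply be dropped. We do not know a criterion as explicit as condition 3 that is exact for all calculi in type III.

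\end{document}
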